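\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{result}[definition]{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\zbar}{\overline{z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\dee}{\mathbb{D}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Bb}{\overline{\mathbb{B}}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\rem}{\mathcal{R}}
\newcommand{\srf}{\mathcal{S}}
\newcommand{\dens}{\mathscr{B}}
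\newcommand{\sol}{\mathscr{E}}
\newcommand{\er}{{\sf Re}\,}
\newcommand{\mi}{{\sf Im}\,}
\newcommand{\Ind}{{\rm Ind}_{\mathcal{M}}}
\newcommand{\CC}{\mathbb{C}^2}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\em #2}\par\nobreak\smallskip\noindent}

\begin{document}

\title[The local hull and the Maslov-type index]{The local polynomial hull near a CR~singularity: the sign of the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\srf$ be a $\smoo^1$-smooth real surface in $\CC$, and let $p$ be an isolated
CR~singularity of positive Maslov-type index. We show, with no further hypothesis, that $\srf$ is
not locally polynomially convex at $p$: a continuous family of holomorphic curves attached to
$\srf$ shrinks to $p$. If $p$ is non-parabolic, there is a $\smoo^1$-smooth family of attached
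analytic discs. Earlier results needed thinness, subharmonicity or a special normal form.
In the other direction, we show that at a non-parabolic point the polynomial convexity of the
homogeneous model passes to $\srf$. These results prove a conjecture of Bharali, and one of
Gorai, Karak and Mondal.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $\srf\subset\CC$ be a real surface with a CR~singularity at $p$, i.e. $T_p(\srf)$ is a complex
line. In suitable holomorphic coordinates centred at $p$, the surface is a graph $w=f(z)$ with
$f(0)=0$ and $df(0)=0$, and its CR~singularities lie over the zeros of $f_{\zbar}$. When $p$ is
isolated, its {\em Maslov-type index} $\Ind(\srf,p)$ is the winding number of $f_{\zbar}$ along a
small circle around $0$ \cite[Lemma~8]{F}. Elliptic points have index $1$, and Bishop \cite{Bi}
attached small analytic discs to $\srf$ near them. Hyperbolic points have index $-1$, and
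Forstneri\v{c} and Stout \cite{FS} proved that $\srf$ is locally polynomially convex there. We ask
how much the sign of the index says about the local hull when $p$ is degenerate.

Throughout, $D(a;r)$ is an open disc, $D_r:=D(0;r)$, $\dee:=D_1$, and $\Gamma(f;A)$ is the graph of
$f$ over $A$. The space $A^\alpha(\dee;\CC)$ consists of the analytic discs with boundary values of
class $\smoo^\alpha$. We use the following terms from \cite{Bh}.

\begin{definition}\label{D:nonpara}
The CR~singularity $p$ is {\em non-parabolic} if, for some $m\geq2$, $\srf$ is of class
$\smoo^{m+1}$ and is given near $p$ by
\begin{equation}\label{E:form}
w \ = \ F(z)+\rem(z), \qquad \rem(z)=O(|z|^{m+1}),
\end{equation}
where $F$ is a homogeneous polynomial of degree $m$ in $z,\zbar$, and $F_{\zbar}$ vanishes only
at $0$. If the coordinates can be chosen so that $F$ is also real-valued, $\srf$ is {\em thin} at $p$.
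\end{definition}

Bharali \cite[Theorem~1.3]{Bh} proved that if $p$ is non-parabolic, $\srf$ is thin at $p$ and
$\Ind(\srf,p)>0$, then a $\smoo^1$-smooth family of analytic discs with boundaries in
$\srf\setminus\{p\}$ shrinks to $p$. In particular, $\srf$ is not locally polynomially convex at $p$.
Wiegerinck \cite{Wi} had found discs under a subharmonicity hypothesis instead. Our first theorem
shows that the index alone forces a non-trivial hull, even at points of infinite order.

\begin{theorem}\label{T:general}
Let $\srf$ be a $\smoo^1$-smooth real surface in $\CC$, and let $p$ be an isolated CR~singularity with
$\Ind(\srf,p)>0$. Then no compact neighbourhood of $p$ in $\srf$ has a basis of Stein neighbourhoods.
In particular, $\srf$ is not locally polynomially convex at $p$.

More precisely, write $\srf$ near $p$ as $w=f(z)$. There exist $\rho,t_0>0$, open sets
$\OM_t\Subset D_\rho$ and functions $h_t$ on $\Db_\rho$, $0\leq t<t_0$, such that:
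\begin{enumerate}
\item[$i)$] $\OM_t$ has area $t$, increases with $t$, and shrinks to $\{0\}$ as $t\to0^+$;
\item[$ii)$] $h_t$ is holomorphic on $\OM_t$, and $h_t=f$ off $\OM_t$;
\item[$iii)$] $t\mapsto h_t$ is continuous from $[0,t_0)$ to $\smoo^\alpha(\Db_\rho)$ for every
$\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

Thus $\Gamma(h_t;\OM_t)$ is a holomorphic curve with boundary in $\srf$. We do not know whether, in
this generality, the components of $\OM_t$ can be taken simply connected. At a non-parabolic point
we do obtain attached discs, and thinness is not needed.

\begin{theorem}\label{T:discs}
Let $p$ be a non-parabolic CR~singularity of $\srf$ with $\Ind(\srf,p)>0$. There exist
$\alpha\in(0,1)$, $r_0>0$ and a map $\mathfrak{g}:(0,r_0)\to A^\alpha(\dee;\CC)$ of class $\smoo^1$
such that each disc $\mathfrak{g}(r)$ is non-constant and:
\begin{enumerate}
\item[$i)$] $\mathfrak{g}(r)(\bdy\dee)\subset\srf$, and at most one point of $\bdy\dee$ is mapped to $p$;
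\item[$ii)$] $\mathfrak{g}(r)\to p$ uniformly as $r\to0^+$.
\end{enumerate}
\end{theorem}

Without thinness one cannot ask that the boundaries avoid $p$; see Example~\ref{Ex:corner}.
Our last theorem goes in the opposite direction.

\begin{theorem}\label{T:stable}
Let $F$ be a homogeneous polynomial of degree $m\geq2$ in $z,\zbar$ such that $F_{\zbar}$ vanishes only
at $0$. Let $\rem$ be of class $\smoo^1$ near $0$, with $\rem(0)=0$ and $d\rem=o(|z|^{m-1})$.
If $\Gamma(F;\Db_1)$ is polynomially convex, then so is $\Gamma(F+\rem;\Db_r)$ for all small $r>0$.
\end{theorem}

\begin{corollary}\label{C:conj}
\begin{enumerate}
\item[1)] Suppose $p$ is non-parabolic and $\srf$ is thin at $p$. Then $\srf$ is locally polynomially
convex at $p$ if and only if $\Ind(\srf,p)\leq0$.
\item[2)] Let $M_t$ be the surface $w=(z+t\zbar)^m+\rem(z)$, where $m\geq2$, and $\rem$ is of class
$\smoo^m$ and is $o(|z|^m)$. If $t>1$, then $M_t$ is locally polynomially convex at $0$. If $0<t<1$,
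then the hull of every compact neighbourhood of $0$ in $M_t$ contains an analytic disc.
\end{enumerate}
\end{corollary}

Part~(1) is Bharali's conjecture \cite[Conjecture~1.6]{Bh}; he proved the convexity when $\rem$ is
real-valued. Part~(2) is the conjecture of Gorai, Karak and Mondal \cite{GKM}.

The proofs have three main ingredients.
\begin{itemize}
\item {\bf Part~I.} We extend $\dbar f$ to a form on $\PP$ with values in $\mathcal{O}(k-2)$, where
$k$ is the index, without creating new zeros. The condition $k>0$ is exactly the condition that
$\dbar$ be surjective on this bundle.
\item {\bf Part~II.} We solve the free-boundary problem $\dbar u=-\mathbf{1}_{\{u\neq0\}}\dbar f$
with the area of $\{u\neq0\}$ prescribed. Small solutions vanish where the graph is totally real,
so they are supported near $p$.
\item {\bf Part~III.} At a non-parabolic point we use dilations. They yield a star-shaped solution
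for the model $\Gamma(F)$, which we perturb to prove Theorem~\ref{T:discs}. They also turn a
statement about the hull away from $p$ into Theorem~\ref{T:stable}.
\end{itemize}
Part~I is modelled on the global theory of envelopes of closed real surfaces \cite{IS,N}. The use of a
non-linear $\dbar$-equation for graphs comes from Chirka's generalised Hartogs lemma; see \cite{CR}.
The sets $\OM_t$ resemble a weak Hele-Shaw flow with a complex weight. For positive weights, Ross and
Witt Nystr\"om \cite{RW} related that flow to holomorphic discs.

Section~\ref{S:facts} collects facts about hulls. Theorems~\ref{T:general} and~\ref{T:discs} are proved
in Sections~\ref{S:general} and~\ref{S:discs}, and are compared with earlier work in
Section~\ref{S:compare}. Theorem~\ref{T:stable} and Corollary~\ref{C:conj} are proved in
Section~\ref{S:stable}.

\section{Some facts about hulls near totally real points}\label{S:facts}

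We write $\widehat{X}$ for the polynomial hull of a compact set $X$.

\begin{result}[Rossi's local maximum principle; see \cite{St}]\label{R:Rossi}
If $X\subset\CC$ is compact and $N\subset\CC$ is closed, then $\widehat{X}\cap N$ lies in the hull of
$(X\cap N)\cup(\widehat{X}\cap\bdy N)$.
\end{result}

The polynomial in the next lemma is Wermer's \cite{We}.

\begin{lemma}\label{L:Wermer}
Let $f$ be of class $\smoo^1$ on $\overline{D(a;\rho)}$, let $b:=f_{\zbar}(a)\neq0$, and assume that
\begin{equation}\label{E:Taylor}
|f(z)-f(a)-df_a(z-a)| \ \leq \ \tfrac12|b|\,|z-a| \qquad\text{for } |z-a|\leq\rho.
\end{equation}
Let $Y$ be a compact subset of
\[
\Gamma(f;\overline{D(a;\rho)})\ \cup\ \{(z,w):|z-a|=\rho,\ |w-f(z)|\leq|b|\rho/4\}.
\]
If $(a,w_0)\in\widehat{Y}$, then $w_0=f(a)$.
\end{lemma}
\begin{proof}
Put $P(z,w):=b^{-1}(z-a)\big(w-f(a)-f_z(a)(z-a)\big)$. Then $\er P\geq|z-a|^2/4$ on $Y$, while
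$P(a,w_0)=0$. So a representing measure on $Y$ for $(a,w_0)$ is carried by
$Y\cap\{z=a\}\subset\{(a,f(a))\}$.
\end{proof}

\begin{lemma}\label{L:small}
Let $f$ be of class $\smoo^1$ near a compact set $A\subset\cplx$ on which $f_{\zbar}\neq0$, and let
$\eta>0$. There is a $\delta>0$ with the following property. Let $a\in A$, let $U$ be an open
neighbourhood of $a$, and let $u\in\smoo(\overline{U})$. If $|u|\leq\delta$, $f+u$ is holomorphic on
$U$, and $u=0$ on $\bdy U\cap D(a;\eta)$, then $u(a)=0$.
\end{lemma}
\begin{proof}
Choose $\rho<\eta$ so that \eqref{E:Taylor} holds for all $a\in A$, and put
$\delta:=\rho\min_A|f_{\zbar}|/4$. Let $Y$ be the graph of $f+u$ over $\bdy(U\cap D(a;\rho))$. By the
maximum principle, $(a,f(a)+u(a))\in\widehat{Y}$. Now apply Lemma~\ref{L:Wermer}.
\end{proof}

Using finitely many charts, we may apply Lemma~\ref{L:small} to sections of a holomorphic line bundle.

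\section{The proof of Theorem~\ref{T:general}}\label{S:general}

Put $k:=\Ind(\srf,p)\geq1$. Fix $\rho>0$ so that $f$ is defined near $\Db_{3\rho}$ and $f_{\zbar}$
vanishes there only at $0$.

\step{1}{Closing up the surface}
Let $L:=\mathcal{O}(k-2)$ on $\PP$, holomorphically trivialised over $\cplx$. As $\deg L\geq-1$, we
have $H^1(\PP,L)=0$. The bundle of $L$-valued $(0,1)$-forms has degree $2+(k-2)=k$, which is the
winding number of $f_{\zbar}$. Hence $\dbar f|_{\Db_{2\rho}}$ extends to a continuous $L$-valued
$(0,1)$-form $\beta_0$ on $\PP$ that vanishes only at $0$.

Let $\chi\in\smoo_c^\infty(D_{3\rho})$ equal $1$ on $\Db_{2\rho}$. The form $\beta_0-\dbar(\chi f)$ is a
uniform limit of smooth forms that vanish on $\Db_\rho$, and each of these is $\dbar f_1$ for a smooth
section $f_1$. A close enough approximation gives a $\smoo^1$ section $\widetilde f:=\chi f+f_1$ such that
\[
\beta:=\dbar\widetilde f \ \text{ vanishes only at $0$, \ and } \ \beta=\dbar f \text{ on } \Db_\rho.
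\]

Fix a Hermitian metric on $L$, and a smooth area form on $\PP$ that is Lebesgue measure on $\Db_\rho$.
Let $M$ be the total area. Fix distinct points $z_1,\dots,z_{k-1}\in\PP$. Evaluation at these points is
an isomorphism on $H^0(\PP,L)$. So for each $\mu\in L^\infty(\PP)$ there is a unique continuous section
$T\mu$ with
\[
\dbar(T\mu)=-\mu\beta, \qquad T\mu(z_1)=\dots=T\mu(z_{k-1})=0,
\]
and elliptic regularity gives
\begin{equation}\label{E:T}
\|T\mu\|_{W^{1,q}} \ \leq \ C_q\|\mu\|_{L^q}, \qquad 2<q<\infty.
\end{equation}
Let $\dens:=\{\mu:0\leq\mu\leq1\}$, with the weak topology of $L^2(\PP)$. It is convex, compact and
metrisable. By \eqref{E:T} and the compactness of $W^{1,4}\subset\smoo^0$, the map $T$ is continuous
from $\dens$ to the continuous sections with the uniform norm.

\smallskip
\noindent{\bf Fact~A.} {\em If $u=T\mu$ and $|\mu|\leq C|u|$ a.e., then $u=0$.}

\noindent Indeed, $\dbar u=u\gamma$ for a bounded scalar $(0,1)$-form $\gamma$. As
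$H^1(\PP,\mathcal{O})=0$, we have $\gamma=\dbar\sigma$ with $\sigma\in W^{1,4}(\PP)$. Then $e^{-\sigma}u$
is a holomorphic section of $\mathcal{O}(k-2)$ with $k-1$ zeros, so it vanishes.

\step{2}{A fixed-point lemma}
The following lemma will be used here and in Section~\ref{S:discs}, with different maps $J$.

\begin{lemma}\label{L:fixed}
Let $0<a<M$, and let $J:\dens\to\dens$ be continuous with no fixed point of integral $\geq a$. Then
there is a $\mu\in\dens$ such that
\[
\int\mu=a, \qquad \mu\geq J\mu, \qquad \mu=1 \text{ a.e. on } \{T(\mu-J\mu)\neq0\}.
\]
\end{lemma}
\begin{proof}
Fix $\eps>0$. For $\mu\in\dens$, put
\[
v:=T(\mu-J\mu), \qquad \nu:=J\mu+(1-J\mu)\min(1,|v|/\eps), \qquad \Phi(\mu):=\nu+\kappa(1-\nu),
\]
where $\kappa\in[0,1)$ is the least number for which $\int\Phi(\mu)\geq a$. The section $v$ depends
continuously on $\mu$ in the uniform norm, and $\kappa$ is a continuous function of $\int\nu$. So
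$\Phi:\dens\to\dens$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $\mu$.

Suppose $\kappa=0$ at this point. Then $\mu=\nu$, so $0\leq\mu-J\mu\leq|v|/\eps$, and Fact~A gives $v=0$.
Thus $\mu=J\mu$ and $\int\mu\geq a$, contrary to the hypothesis. Hence $\kappa>0$, and so $\int\mu=a$.
By construction, $\mu\geq J\mu$, and $\mu=1$ a.e. on $\{|v|\geq\eps\}$.

Now let $\eps\to0$ along a sequence for which these fixed points converge in $\dens$. The corresponding
sections $v$ converge uniformly. On a compact set where their limit has no zero, the fixed points are
eventually equal to $1$. So the limit has the required properties.
\end{proof}

\step{3}{A monotone family of solutions}
Let
\[
\sol:=\{\mu\in\dens:\mu=1\text{ a.e. on }\{T\mu\neq0\}\}.
\]
This set contains $0$, and it is closed by the limiting argument just used.

Let $\mu_0\in\sol$ and $\int\mu_0<a<M$. Lemma~\ref{L:fixed}, applied to the constant map $J\equiv\mu_0$,
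gives $\mu\geq\mu_0$ with $\int\mu=a$. Where $T\mu\neq0$, either $T\mu_0\neq0$ or $T(\mu-\mu_0)\neq0$, and
in both cases $\mu=1$ a.e. Hence $\mu\in\sol$.

So, for each $n$, there is an increasing chain in $\sol$ with integrals $jM/2^n$, $0\leq j<2^n$. A
diagonal argument gives an increasing family $\mu_t\in\sol$ with $\int\mu_t=t$, for dyadic $t/M\in[0,1)$.
As $\|\mu_t-\mu_s\|_{L^1}=|t-s|$, the family extends to all $t\in[0,M)$. Put $u_t:=T\mu_t$. Then $u_0=0$,
and by \eqref{E:T},
\begin{equation}\label{E:cont}
\|u_t-u_s\|_{W^{1,q}} \ \leq \ C_q|t-s|^{1/q}.
\end{equation}

Let $\OM_t$ be the largest open set on which $\mu_t=1$ a.e. These sets increase with $t$. We have
$u_t=0$ off $\OM_t$, and $\widetilde f+u_t$ is holomorphic on $\OM_t$. The derivatives of a Sobolev
function vanish a.e. on its zero set, so $\mu_t=0$ a.e. on $\{u_t=0\}$. Therefore
$\mu_t=\mathbf{1}_{\OM_t}$ a.e., $\OM_t$ has area $t$, and $\OM_t\subset{\rm supp}\,u_t$.

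\step{4}{Completing the proof}
Fix $r>0$. The form $\dbar\widetilde f$ has no zero on $\PP\setminus D_r$, and $u_t\to0$ uniformly as
$t\to0$. By Lemma~\ref{L:small}, with $U=\OM_t$, we have $u_t=0$ on $\PP\setminus D_r$ for small $t$.
Thus $\OM_t$ shrinks to $\{0\}$. For small $t$, put $h_t:=f+u_t$ on $\Db_\rho$. Since $\dbar f=\beta$
there, $(i)$ and $(ii)$ hold. Part $(iii)$ follows from \eqref{E:cont} and the Sobolev embedding.

Let $K$ be a compact neighbourhood of $p$ in $\srf$. Choose small $r,t_1>0$ with
$\Gamma(f;\Db_r)\subset K$ and $\OM_{t_1}\subset D_r$. Let $V\supset K$ be a Stein open set, with a
continuous plurisubharmonic exhaustion $\varphi$. The set of $t\in[0,t_1]$ for which
$\Gamma(h_t;\Db_r)\subset V$ is open and contains $0$. For such $t$, the maximum principle on $\OM_t$
gives $\varphi\leq\max_K\varphi$ on $\Gamma(h_t;\Db_r)$, so the set is also closed. Hence every such $V$
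contains the holomorphic curve $\Gamma(h_{t_1};\OM_{t_1})$, which is not contained in $K$. So $K$ has no
basis of Stein neighbourhoods, and in particular is not polynomially convex. \hfill$\Box$

\section{The proof of Theorem~\ref{T:discs}}\label{S:discs}

Write $f=F+\rem$ as in \eqref{E:form}. As $\rem_{\zbar}=O(|z|^m)$, the winding number of $F_{\zbar}$ is
$k:=\Ind(\srf,p)\geq1$. Following Wiegerinck \cite{Wi}, we use the curve
$c(\theta):=e^{-im\theta}F(e^{i\theta})$. It is a trigonometric polynomial, $F(z)=z^mc(\arg z)$, and
\begin{equation}\label{E:cprime}
c'(\theta) \ = \ -2ie^{-i(m+1)\theta}F_{\zbar}(e^{i\theta}) \ \neq \ 0 \qquad (\theta\in\rl).
\end{equation}

\step{1}{A star-shaped solution for the model}
Apply Steps~1 and~2 of Section~\ref{S:general} to $F$, with $\rho=1$. Fix $\lambda>1$. Let
$J\mu(z):=\mu(\lambda z)$ for $|z|<1/\lambda$, and $J\mu:=0$ elsewhere. Since
$\int J\mu\leq\lambda^{-2}\int\mu$, Lemma~\ref{L:fixed} applies for every $a\in(0,M)$. Let $\mu$ be the
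function it gives, and put $v:=T(\mu-J\mu)$. By \eqref{E:T}, $|v|\leq Ca^{1/4}$.

Outside $\Db_{1/\lambda}$ we have $\dbar v=-\mu\beta$, so $\widetilde f+v$ is holomorphic on
$\{v\neq0\}\setminus\Db_{1/\lambda}$. Take $a$ small, depending on $\lambda$. By Lemma~\ref{L:small}, $v$
vanishes outside $D_{1/\sqrt\lambda}$, and hence so does $\mu$. Thus $J\mu=\mu(\lambda\,\cdot)$ on $\cplx$, and
$v$ is a compactly supported function with $v_{\zbar}=-(\mu-\mu(\lambda\,\cdot))F_{\zbar}$. Put
\[
u(z):=\sum_{j\geq0}\lambda^{-jm}v(\lambda^jz).
\]
By homogeneity, the series for $u_{\zbar}$ telescopes. If $u(z)\neq0$, then $v(\lambda^jz)\neq0$ for some
$j$, so $\mu(z)\geq\mu(\lambda^jz)=1$ for almost every such $z$. We have obtained $\mu$ with $0\leq\mu\leq1$,
$\mu\geq\mu(\lambda\,\cdot)$, and
\begin{equation}\label{E:model}
0\not\equiv u\in\smoo_c(\cplx), \qquad u_{\zbar}=-\mu F_{\zbar}, \qquad \mu=1\text{ a.e. on }\{u\neq0\}.
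\end{equation}

These properties are preserved by $(\mu,u)\mapsto(\mu(R\,\cdot),R^{-m}u(R\,\cdot))$. So we may assume that
$\max\{|z|:z\in{\rm supp}\,u\}=1$. Then $u$ is bounded in $W^{1,4}$, and Lemma~\ref{L:small}, with
$A=\{1/2\leq|z|\leq1\}$, gives $\sup|u|\geq\delta>0$. Both bounds are independent of $\lambda$. Take
$\lambda=2^{2^{-n}}$ and pass to a limit, weak for $\mu$ and uniform for $u$. The limit satisfies
\eqref{E:model}. It satisfies $\mu\geq\mu(\lambda\,\cdot)$ for a dense set of $\lambda\geq1$, and hence for all
$\lambda\geq1$.

Let $\OM$ be the largest open set on which $\mu=1$ a.e. It is bounded and non-empty, $h:=F+u$ is holomorphic
on $\OM$, $u=0$ off $\OM$, and
\begin{equation}\label{E:star}
s\OM\subset\OM \qquad\text{for } 0<s\leq1.
\end{equation}

\step{2}{The model disc}
If $0\in\OM$ ({\em Case~A}), put $G:=\OM$. Otherwise ({\em Case~B}), some ray from $0$ misses $\OM$. For if
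not, \eqref{E:star} and compactness would put a punctured disc, and hence $0$, in $\OM$. In Case~B, let $G$
be the part of $\OM$ in a maximal open sector of rays that meet $\OM$. In both cases $G$ is a simply connected
component of $\OM$, and each $G\cap D_r$ is connected. Let $Z:\dee\to G$ be a Riemann map.

We claim that $Z$ extends continuously to $\overline\dee$. Fix $\zt_0\in\bdy\dee$. By the length--area lemma,
there are radii $\rho_n\to0$ for which the arcs $C_n:=Z(\dee\cap\bdy D(\zt_0;\rho_n))$ have diameters tending
to $0$. Put $U_n:=Z(\dee\cap D(\zt_0;\rho_n))$. Then $\bdy U_n\subset\bdy G\cup C_n$, and $\sup_{U_n}|u|\to0$
because $u=0$ on $\bdy G$. Fix $\eta>0$. For large $n$, Lemma~\ref{L:small} shows that $u=0$ on the open set
of points of $U_n$ at distance more than $\eta$ from $C_n\cup\{0\}$. That set is empty, since $F$ is nowhere
holomorphic. As $U_n$ is connected, ${\rm diam}\,U_n\leq4\eta+{\rm diam}\,C_n$. The claim follows.

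In Case~B, $Z^{-1}\{0\}$ is the intersection of the nested continua $\overline{Z^{-1}(G\cap D_r)}$. It lies in
$\bdy\dee$ and contains no arc, so it is a single point.

We now replace $\dee$ by the upper half-plane $\half$, and normalise as follows:
\[
\text{Case A: } \ Z(i)=0,\ \ B(\zt):=\frac{\zt-i}{\zt+i}; \qquad\qquad
\text{Case B: } \ Z(\infty)=0,\ \ B:=1.
\]
Let $\theta$ be a continuous branch of $\arg Z$ on $\rl$, and put $Q:=h(Z)/Z^m$. Then $Q=c(\theta)$ on $\rl$.
By \eqref{E:cprime}, $c$ has a local holomorphic inverse near each $\theta(x)$. The function $c^{-1}\circ Q$
has the real boundary values $\theta$, so it extends across $\rl$ by reflection. So does
$\log Z-i\,c^{-1}\circ Q$. Hence $\theta$ is real-analytic, and $Z$ and $Q$ extend holomorphically across $\rl$.
In Case~A the same holds at $\infty$.

Call a smooth function $\sigma:\rl\to\rl$ {\em tame} if it has finite limits at $\pm\infty$ and
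$x^j\sigma^{(j)}(x)\to0$ as $|x|\to\infty$, for $j=1,2$. Write $[\sigma]:=\sigma(+\infty)-\sigma(-\infty)$.

\smallskip
\noindent{\bf Fact~B.} {\em Let $\sigma$ be tame, and let $\Sigma$ be holomorphic on $\half$ with $\mi\Sigma$ the
Poisson integral of $\sigma$. Then $\zt\Sigma'(\zt)\to-[\sigma]/\pi$ as $\zt\to\infty$ in $\overline\half$.}

\noindent Indeed, $\mi\Sigma(R\zt)\to\sigma(+\infty)-[\sigma]\arg(\zt)/\pi$ as $R\to\infty$. The boundary values
converge in $\smoo^2$ on compact subsets of $\rl\setminus\{0\}$. So the convergence holds in $\smoo^1$ on
$\{\zt\in\overline\half:1\leq|\zt|\leq2\}$.
\smallskip

In Case~A, $\theta$ is tame and $[\theta]=2\pi$. Consider Case~B. By \eqref{E:star}, the maps
$Z^{-1}(e^{-s}Z)$, $s\geq0$, send $\half$ into itself. They form the flow of the vector field $-Z/Z'$, which
therefore cannot point out of $\half$ at a real point where $Z'\neq0$. Thus $\theta'=\mi(Z'/Z)\geq0$. As $\arg Z$
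is bounded and $Z$ is non-constant, the limits $\theta(\pm\infty)$ exist and $[\theta]>0$.

Since $\arg Z$ is bounded, $Z$ is an outer function. So $Q$ is in the Smirnov class, and it is bounded because
its boundary values are. By Lindel\"of's theorem, $c(\theta(+\infty))=c(\theta(-\infty))$ and $Q$ is continuous at
$\infty$. Let $c_\pm^{-1}$ be the local inverses of $c$ at $\theta(\pm\infty)$. The function $c_\pm^{-1}\circ Q$ is
holomorphic in $\half$ near $\infty$, tends to $\theta(\pm\infty)$, and equals $\theta$ for large $\pm x$. Reflecting
it across that half-line and using Cauchy's estimates, we find that $\theta$ is tame and that $Q'=O(1/|\zt|)$ on
$\overline\half$. By Fact~B,
\begin{equation}\label{E:decay}
|Z(\zt)|+|\zt Z'(\zt)| \ = \ O(|\zt|^{-\alpha}) \quad\text{for every } \alpha<[\theta]/\pi \qquad\text{(Case B)}.
\end{equation}

\step{3}{The linearised problem}
Put $\tau:=B^mc'(\theta)$ on $\rl$. A continuous argument $\sigma$ of $\tau$ is tame. Let $X:=e^\Sigma$, with
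$\Sigma$ as in Fact~B. Then $\tau/X>0$ on $\rl$, and $\zt X'/X\to-[\sigma]/\pi$.

We have $[\sigma]\geq0$. In Case~A, \eqref{E:cprime} gives $[\sigma]=2\pi m+2\pi(k-m-1)=2\pi(k-1)$. In Case~B,
$Q'=\tau\theta'$ on $\rl$, so $Q'/X$ extends by reflection to a non-zero entire function. It is
$O(|\zt|^{[\sigma]/\pi-1+\eps})$ for every $\eps>0$, so $[\sigma]\geq\pi$ by Liouville's theorem.

Fix $\alpha\in(0,1)$ with $\alpha<[\theta]/\pi$ and $[\sigma]/\pi-\alpha\notin\mathbb{Z}$. Let $j\geq0$ be the integer with
\begin{equation}\label{E:j}
j-1 \ < \ [\sigma]/\pi-\alpha \ < \ j.
\end{equation}
Let $E$ be the Banach algebra $\smoo^\alpha(\bdy\dee;\cplx)$, transferred to $\rl\cup\{\infty\}$ by the Cayley map.
Let $E_0$ consist of its elements that vanish at $\infty$, and let $E_0^\rl$ be the real-valued ones among these.
An equivalent norm on $E_0$ is
\[
\|\phi\|_{\smoo^\alpha([-2,2])}+\sup_{R\geq1}R^\alpha\|\phi(R\,\cdot)\|_{\smoo^\alpha(\{1\leq|x|\leq2\})}.
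\]
Hence bounded smooth functions with derivative $O(1/|x|)$, such as $\tau^{\pm1}$, are multipliers of $E_0$.
Also $Z\in E$; in Case~B this follows from \eqref{E:decay}.

\smallskip
\noindent{\bf Claim.} {\em There is a bounded real-linear map $\Lambda:E\to E_0^\rl$ such that, for each $\phi\in E$,
the function $\phi-\tau\Lambda\phi$ extends to a bounded holomorphic function on $\half$.}

\noindent Subtracting a constant, we may assume that $\phi\in E_0$. Put $\psi:=\mi(\phi/X)$ and
$\omega(R):=R^{-\alpha}/|X(iR)|$. For $R\geq1$, the $\smoo^\alpha$ norm of $\psi(R\,\cdot)$ on $\{1\leq|x|\leq2\}$ is
at most $C\omega(R)\|\phi\|$. Moreover, $R\omega'(R)/\omega(R)\to[\sigma]/\pi-\alpha$. Define
\[
\Psi(\zt):=\frac1\pi\int_{|y|\leq1}\frac{\psi(y)}{y-\zt}\,dy
+\frac1\pi\int_{|y|>1}\frac{\zt^j\,\psi(y)}{y^j(y-\zt)}\,dy.
\]
The second kernel differs from $1/(y-\zt)$ by a polynomial in $\zt$ with real coefficients. So $\Psi$ is holomorphic
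on $\half$, and $\mi\Psi=\psi$ on $\rl$.

Let $R$ be large and $R\leq|\zt|\leq2R$. The kernel is $O(R^{-1})$ for $|y|\leq1$, is $O(R^{j-1}|y|^{-j})$ for
$1<|y|\leq R/2$, and is $O(R^j|y|^{-j-1})$ for $|y|\geq4R$. Its $\zt$-derivative gains a factor $R^{-1}$. By
\eqref{E:j}, these ranges contribute $O(\omega(R)\|\phi\|)$ to the $\smoo^1$ norm of $\Psi(R\,\cdot)$ on
$\{\zt\in\overline\half:1\leq|\zt|\leq2\}$. The range $|y|\asymp R$, separated by a smooth cut-off, contributes the
same amount to the $\smoo^\alpha$ norm, by Privalov's theorem. That theorem also handles bounded $\zt$.

Thus $X\Psi$ is bounded on $\half$, and its boundary values lie in $E_0$, with norm at most $C\|\phi\|$. As
$(\phi-X\Psi)/X$ is real on $\rl$, we may take $\Lambda\phi:=(\phi-X\Psi)/\tau$. This proves the Claim.

\step{4}{Completing the proof}
For $\vartheta\in E_0^\rl$, let $\mathscr{A}\vartheta$ be the holomorphic function on $\half$ with imaginary part
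$\vartheta$ on $\rl$ that vanishes at $\infty$. By Privalov's theorem, $\mathscr{A}:E_0^\rl\to E_0$ is bounded. For
$\|\vartheta\|<1$ and small $r>0$, put $z:=rZe^{\mathscr{A}\vartheta}$. Then $\arg z=\theta+\vartheta$ on $\rl$, and so
\begin{equation}\label{E:Bishop}
B^mf(z)/z^m \ = \ B^mQ+\tau\vartheta+N(\vartheta,r) \qquad\text{on } \rl,
\end{equation}
where $P(z):=\rem(z)/z^m$, $P(0):=0$, and
\[
N(\vartheta,r):=B^m\sum_{l\geq2}\frac{c^{(l)}(\theta)}{l!}\,\vartheta^l+B^mP(z).
\]

The multiplier norm of $c^{(l)}(\theta)$ on $E_0$ is at most $C^l$. So the series is a smooth $E_0$-valued function of
$\vartheta$ that vanishes to second order at $0$. Since $\rem$ is of class $\smoo^{m+1}$ and $m+1\geq3$, we have
$|D^lP(z)|\leq C|z|^{1-l}$ for $l\leq3$. Hence the functions obtained from $P$ by applying at most two of the operators
$z\partial_z$, $\zbar\partial_{\zbar}$ are Lipschitz and vanish at $0$. Their compositions with
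$z=Ze^{\log r+\mathscr{A}\vartheta}$ have norm $O(r)$ in $E$. Taylor's formula in the exponent now shows that $N$ is of
class $\smoo^1$ with values in $E$, and that
\[
\|N(\vartheta,r)\|\leq C(\|\vartheta\|^2+r), \qquad \|D_\vartheta N(\vartheta,r)\|\leq C(\|\vartheta\|+r).
\]

So, for a suitable $C_1$ and all small $r$, the map $\vartheta\mapsto-\Lambda N(\vartheta,r)$ is a contraction of the
ball $\{\|\vartheta\|\leq C_1r\}$ into itself. Its fixed point $\vartheta_r$ is of class $\smoo^1$ in $r$, by the
Implicit Function Theorem. For $\vartheta=\vartheta_r$, the right side of \eqref{E:Bishop} is $B^mQ+(N-\tau\Lambda N)$,
which extends to a bounded holomorphic function on $\half$. So does $z/B$. Hence $f(z)$ extends holomorphically, and
\[
\mathfrak{g}(r):=(z,f(z)), \qquad z=rZe^{\mathscr{A}\vartheta_r},
\]
is the boundary value of an analytic disc attached to $\srf$. As $f\in\smoo^3$, the map $\mathfrak{g}$ is of class
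$\smoo^1$ into $A^\alpha(\dee;\CC)$, and its norm is $O(r)$. The first component of $\mathfrak{g}(r)$ vanishes at
exactly one point of the closed disc. That point is interior in Case~A and on the boundary in Case~B. This gives
$(i)$ and $(ii)$, and shows that the discs are non-constant. \hfill$\Box$

\begin{remark}
If $F$ is real-valued, then $h$ is real on $\bdy G$, and hence constant on $G$. In Case~B this would make $F$ vanish on
$\bdy G$, which is impossible when $k>0$ (by \cite[Lemma~2.4]{Bh}, $F$ then vanishes only at $0$). So Case~A occurs,
every $\alpha\in(0,1)$ is admissible, and we recover \cite[Theorem~1.3]{Bh}.
\end{remark}

\section{A comparison of Theorems~\ref{T:general} and~\ref{T:discs} with previous results}\label{S:compare}

Wiegerinck \cite{Wi} obtained attached discs at a point of index $k>0$ when $\er(f/z^{k-1})$ is strictly subharmonic
near $0$, and under a similar condition on $F$ for homogeneous models. He also showed that the discs may pass through
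$p$, and that parabolic points of index $1$ have non-trivial hulls. Guilfoyle and Klingenberg \cite{GK} treat points of
higher index whose leading term has a particular quadratic factor.

For the surfaces $M_t$ of Corollary~\ref{C:conj}, Gorai \cite{G} proved non-convexity for $m=3$ and $0<t<1$. For
$m\geq3$, Gorai, Karak and Mondal \cite{GKM} proved non-convexity for $0<t<1/(m-2)$ and convexity for $t>1/\sin(\pi/m)$.

The condition on the index in Theorem~\ref{T:general} cannot be relaxed. For $n\geq1$, the graph of $|z|^2\er(z^n)$ has
index $1-n$, and it is locally polynomially convex by Corollary~\ref{C:conj}. Nor can either hypothesis be removed from
Part~(1) of that corollary. Wiegerinck \cite[Section~4]{Wi} has examples of negative index with non-trivial hulls, and
J\"oricke \cite{J} has a parabolic example of index $0$.

Finally, Case~B of Section~\ref{S:discs} cannot be avoided. The following was observed by Gorai \cite{G}; we include a
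short proof.

\begin{example}\label{Ex:corner}
Let $\sqrt3/2<t<1$. The surface $w=(z+t\zbar)^3$ has a non-parabolic CR~singularity of index $2$ at the origin. Every
analytic disc that is continuous on $\overline\dee$ and has its boundary in this surface minus the origin is constant.
\end{example}
\begin{proof}
Let $(Z,W)$ be such a disc, and let $d\geq0$ be the winding number of $Z$. On $\bdy\dee$ we have
$W-qZ^3=Z^3\big((1+ts)^3-q\big)$, where $s=\overline{Z}/Z$ has winding number $-2d$. For $q=-1/8$, the polynomial
$(1+ts)^3-q$ has two zeros in $\dee$ and none on $\bdy\dee$. So $W+Z^3/8$ has winding number $3d-4d$, which forces $d=0$.

Then $Z$ has no zeros, and $W-qZ^3$ has none whenever $q$ is off the curve $c(\rl)$. So $W/Z^3$ takes its values in that
curve, and is constant. Hence $\arg Z$ is constant on $\bdy\dee$, and $Z$ and $W$ are constant.
\end{proof}

\section{The proofs of Theorem~\ref{T:stable} and Corollary~\ref{C:conj}}\label{S:stable}

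The first half of the next proof is a stability argument of the kind used by L{\o}w and Wold \cite{LW} for totally real
manifolds. Iterating it over all scales takes care of the singular point.

\begin{proof}[The proof of Theorem~\ref{T:stable}]
Put $f:=F+\rem$, $f_r(z):=r^{-m}f(rz)$ and $K_r:=\Gamma(f_r;\Db_1)$. Then $f_r\to F$ in $\smoo^1(\Db_2)$ as $r\to0$. The
set $\Gamma(F;\Db_1)$ has a basis of polynomially convex compact neighbourhoods, so
\begin{equation}\label{E:usc}
\sup\{|w-f_r(z)|:(z,w)\in\widehat{K}_r\}\ \longrightarrow\ 0 \qquad\text{as } r\to0.
\end{equation}
There is a $\rho\in(0,1)$ such that, for all small $r$ and all $a$ with $1/2\leq|a|\leq1$, the function $f_r$ satisfies
\eqref{E:Taylor}, with $|b|$ bounded below.

Let $(a,w_0)\in\widehat{K}_r$ with $|a|\geq1/2$, and put $N:=\overline{D(a;\rho)}\times\cplx$. By Result~\ref{R:Rossi},
$(a,w_0)$ is in the hull of $Y:=(K_r\cap N)\cup(\widehat{K}_r\cap\bdy N)$. By \eqref{E:usc}, Lemma~\ref{L:Wermer} applies
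to $Y$ once $r\leq r_0$, where $r_0$ does not depend on $a$. So $w_0=f_r(a)$. Thus $\widehat{K}_r$ and $K_r$ agree over
$\{|z|\geq1/2\}$. Result~\ref{R:Rossi}, with $N=\Db_{1/2}\times\cplx$, now shows that the rest of $\widehat{K}_r$ lies in
the hull of $\Gamma(f_r;\Db_{1/2})$.

Undo the dilation, and write $X_r:=\Gamma(f;\Db_r)$. We have shown that
\[
\widehat{X}_r \ \subset \ X_r\cup\widehat{X}_{r/2} \qquad\text{for all } r\leq r_0.
\]
By induction, $\widehat{X}_r\subset X_r\cup\widehat{X}_{r/2^n}$ for every $n$. The sets $\widehat{X}_{r/2^n}$ shrink to the
origin, so $\widehat{X}_r=X_r$.
\end{proof}

For the corollary, we need two standard facts and a lemma.

\begin{result}[{\cite[Theorems~1.2.16 and 1.6.24]{St}}]\label{R:Stout}
Let $X\subset\CC$ be compact.
\begin{enumerate}
\item[a)] If a polynomial is real-valued on $X$, and its fibres in $X$ are polynomially convex, then $X$ is polynomially convex.
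\item[b)] If $\pi:\CC\to\CC$ is a proper holomorphic map and $\pi^{-1}(X)$ is polynomially convex, then so is $X$.
\end{enumerate}
\end{result}

Let $\Bb_r$ be the closed ball of radius $r$ about $0\in\CC$. The treatment of a ball together with a piece of $\rl^2$
below goes back to Smirnov and Chirka \cite{SC}.

\begin{lemma}\label{L:Lagr}
Let $X$ be a finite union of Lagrangian planes in $\CC$, any two of which meet exactly at $0$. Then $X_r:=X\cap\Bb_r$ is
polynomially convex for every $r>0$.
\end{lemma}
\begin{proof}
By strict convexity of the ball, $\widehat{X}_1$ meets the unit sphere only in the disjoint circles cut out by the planes.
Fix one such circle $C$. After a unitary transformation, its plane is $\rl^2$. Let $N$ be a compact neighbourhood of $C$
that misses the other planes. The compact set $\widehat{X}_1\cap\bdy N$ misses the unit sphere, so it lies in $\Bb_s$ for
some $s<1$. By Result~\ref{R:Rossi},
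\[
\widehat{X}_1\cap N\subset\widehat{Y}, \qquad\text{where } Y:=\Bb_s\cup(\rl^2\cap\Bb_1).
\]

The polynomial $q:=z^2+w^2$ maps $Y$, and hence $\widehat{Y}$, into $\Db_{s^2}\cup[0,1]$. By Mergelyan's theorem, each point
of $(s^2,1]$ is a peak point for the uniform closure of the polynomials on this set. So if $x\in\widehat{Y}$ and
$|q(x)|>s^2$, then a representing measure for $x$ is carried by $Y\cap q^{-1}\{q(x)\}$. This is a compact subset of
$\rl^2$, so it contains $x$. As $q=1$ on $C$, we conclude that $\widehat{X}_1=X_1$ near $C$.

It follows that $\widehat{X}_1\setminus X_1$ lies in the interior of $\Bb_{s'}$ for some $s'<1$. By Result~\ref{R:Rossi},
$\widehat{X}_1\subset X_1\cup\widehat{X}_{s'}$. Since $X$ is a cone, we can iterate this as in the previous proof.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:conj}]
(1) If the index is positive, Theorem~\ref{T:general} applies. Suppose it is not. As $F$ is real-valued, its only critical
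point is $0$. If $F$ did not change sign, it would have no zero except $0$. Then $2\,\er(\zbar F_{\zbar})=mF$ would show
that the index is $1$. So $F$ changes sign, and therefore has no local extremum.

It follows that each set $F^{-1}\{y\}\cap\Db_1$, $y\in\rl$, has connected complement in $\cplx$. By Result~\ref{R:Stout}(a),
applied to the polynomial $w$, the set $\Gamma(F;\Db_1)$ is polynomially convex. (This is the argument of
\cite[Theorem~1.5(1)]{Bh}, credited there to Sibony.) Since $d\rem=O(|z|^m)$, Theorem~\ref{T:stable} completes the proof.

\smallskip
(2) Here $F=(z+t\zbar)^m$, $F_{\zbar}=mt(z+t\zbar)^{m-1}$ and $d\rem=o(|z|^{m-1})$. If $0<t<1$, the origin is an isolated
CR~singularity of index $m-1>0$. By the maximum principle, the curves of Theorem~\ref{T:general} lie in the local hull.

Let $t>1$. The preimage of the graph of $F$ under $\pi(z,w):=(z,w^m)$ is the union of the $m$ planes
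$w=e^{2\pi il/m}(z+t\zbar)$. Any two of them meet only at $0$. On each plane, $w$ is a real-linear function of $z$ with
Jacobian $1-t^2$. So the planes are all Lagrangian in the coordinates $(\sqrt{t^2-1}\,z,w)$. By Lemma~\ref{L:Lagr}, the part
of their union over $\Db_1$ is polynomially convex. By Result~\ref{R:Stout}(b), so is $\Gamma(F;\Db_1)$, and
Theorem~\ref{T:stable} applies.
\end{proof}

\end{document}
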